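\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\NB}{\mathrm N\mathcal B}
\newcommand{\Y}{\mathrm Y}
\newcommand{\zz}{\mathfrak z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}
\newcommand{\oD}{\overline\Delta}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title{The nilBrauer BGG Resolution by Bending One Strand}
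\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's theorem that the one-dimensional module of the nilBrauer algebra is Kostant and has a BGG resolution, including the module structure of every term. The functor which adds a strand kills this module, so each standard Ext group is induced from the previous one. This recursion replaces the Koszulity theorem, the bar complexes and the combinatorial identities of the original proof, and no $\infty$-categories are needed. We also recover the BGG spectral sequence of every simple module and, with a necessary correction to its statement, the Koszulity theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and previous work}
The nilBrauer algebra $A=\NB_t$, $t\in\{0,1\}$, was introduced by Brundan--Wang--Webster \cite{BWW1,BWW2} to categorify the split $\imath$quantum group of rank one. They expanded the characters of its simple modules $L_n$ in those of the proper standard modules $\oD_n$:
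\begin{equation}\label{eq:bww}\tag{BWW}
\chi(L_n)=\sum_{k\ge0}(-1)^k\frac{q^{-k(1+2\delta_{n\not\equiv t})}}{(1-q^{-4})(1-q^{-8})\cdots(1-q^{-4k})}\,\chi(\oD_{n+2k}).
\end{equation}
Zhou \cite{Z} lifted this formula to a spectral sequence. The main theorem of \cite{Z} says that for $n=t=0$, where $L_0$ is one-dimensional, the spectral sequence is a resolution with explicitly described terms.

That proof goes as follows. The spectral sequence is obtained from a stratification of a stable $\infty$-category, following \cite{AMR,D}. Its first page involves the standard Ext groups $\Ext^\bullet_A(\Delta(m),L_0)$. Their concentration is deduced from the Koszulity of an algebra of cap diagrams, which is proved using a filtration, distributive lattices and a criterion of Fr\"oberg. Their dimensions are found by inclusion--exclusion in one bar complex, and their module structure from explicit cycles in another. We know of no other proof. (The recent complex of Brundan--Song--Wang \cite{BSW} consists of projectives and serves a different purpose.)

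Here we obtain concentration, dimension and module structure from a single isomorphism. No result of \cite{Z} is used. Like \cite{Z}, we take as given the triangular basis of $A$, the classification of its simple modules, and the structure of nilHecke algebras; these are stated in Section \ref{sec:setting}.

\subsection{Main Results}
Let $H_m$ be the Cartan algebra on $m$ strands, $\Delta(m)$ the standard $(A,H_m)$-bimodule, and $p_a$ the $a$-th power sum in the dots $x_i$.

\begin{maintheorem}[BGG Resolution]\label{thm:A}
Let $t=0$.
\begin{enumerate}
\item $\Ext^i_A(\Delta(m),L_0)=0$ unless $m=2i$, and as graded $H_{2n}$-modules
\[K_n:=\Ext_A^n(\Delta(2n),L_0)^*\cong q^{2n(n-1)}\,\C[x_1,\dots,x_{2n}]/(p_1,p_3,\dots,p_{2n-1}).\]
\item There is an exact sequence
\[\cdots\lto C^{-2}\lto C^{-1}\lto C^0\lto L_0\lto0,\qquad C^{-n}=\Delta(2n)\otimes_{H_{2n}}K_n.\]
\item Each term has a filtration $C^{-n}=F^0\supset F^1\supset\cdots$, finite in each weight and degree, with
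\[\gr^kC^{-n}\cong\oD_{2n}\otimes_\C q^{-n}\C[p_2,p_4,\dots,p_{2n}]_{\deg_{\rm sym}=k},\]
where $\deg_{\rm sym}p_a=1$. Hence $\chi(C^{-n})=q^{-n}\prod_{j=1}^n(1-q^{-4j})^{-1}\,\chi(\oD_{2n})$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[BGG Spectral Sequence]\label{thm:B}
Let $t$ and $n$ be arbitrary, and let $\vartheta\in\{0,1\}$ be the parity of $n$. There is a spectral sequence
\[E_1^{r,s}=\Delta(\vartheta-2r)\otimes_{H_{\vartheta-2r}}\Ext_A^{-r-s}(\Delta(\vartheta-2r),L_n)^*\qquad(r\le0)\]
converging to $L_n$ in total degree $0$. The term $E_1^{r,s}$ is filtered by sums of shifts of $\oD_{\vartheta-2r}$, and the Euler characteristic of $E_1$ is \eqref{eq:bww}.
\end{maintheorem}

The spectral sequence exists, functorially, for all bounded-above complexes (Proposition \ref{prop:ss}).

The remaining main result of \cite{Z} is that the span $\NB^-$ of the cap diagrams is a Koszul algebra. We do not need it, but the same idea treats it in a paragraph. Its statement has to be adjusted, because $\NB^-$ is not closed under multiplication in $A$ (Remark \ref{rem:closure}). Theorem \ref{thm:koszul} proves Koszulity for every multiplication on this space which obeys two rules valid in $A$. This covers the algebra called $\gr^{\rm F}\NB^-$ in \cite{Z}, in which dots slide freely.

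\subsection{Key Ideas and Outline}
The shift functor $B$ satisfies $BL_0=0$. Bending the leftmost strand gives a long exact sequence linking the standard Ext groups of $BM$ in weight $m$ to those of $M$ in weights $m\pm1$. For $M=L_0$ every third term vanishes, and what is left is
\[K_n\cong H_{2n-1}\otimes_{H_{2n-2}}K_{n-1}.\]

The ingredients have precedents. The underlying short exact sequence is a form of the one for $B$ applied to a standard module in \cite[Theorem C and \S5]{BWW2}; we include its proof. Computing Ext groups with a translation functor that kills the target is classical in category $\mathcal O$ (see \cite{V}), and Gan \cite{G} has a similar long exact sequence for FI-modules. Our use of the center is that of Casselman--Osborne \cite{CO}. Obtaining the spectral sequence from a filtered complex of projectives is Dhillon's construction \cite[\S4]{D} for highest weight categories. The Koszulity argument adapts the shift criterion of Gan--Li \cite{GL}. What we add is the observation that the recursion above holds and determines $K_n$ as a module.

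Section \ref{sec:setting} fixes the setting, Section \ref{sec:ss} constructs the spectral sequence, and Section \ref{sec:les} the long exact sequence. Section \ref{sec:main} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:koszul} is a supplement on Koszulity.

\subsection{Conventions}
We work over $\C$ with graded left modules. As in \cite{Z}, the shift $q$ lowers degrees by one, $\dim_qV=\sum_dq^{-d}\dim V_d$, and $V^*$ is the graded dual. The character $\chi(M)$ records $\dim_q$ of each weight space. We call $V$ \emph{tame} if it is bounded below and finite-dimensional in each degree.

\section{The Setting}\label{sec:setting}

\subsection{The nilBrauer algebra}
The algebra $A=\bigoplus_{m,l\ge0}e^mAe^l$ is the path algebra of the strict monoidal category generated by one object and by a dot, a crossing, a cap and a cup, of degrees $2,-2,0,0$. Diagrams in $e^mAe^l$ have $l$ bottom and $m$ top endpoints, so $l\equiv m\pmod 2$, and $fg$ is $f$ stacked on $g$. The weight spaces of a module $M$ are the $e^mM$.

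Number strands from the left. Write $x_i$ for a dot in position $i$, and $\tau_i,\ca_i,\cu_i$ for a crossing, cap or cup in positions $i,i+1$. The defining relations are
\begin{gather*}
\tau_1^2=0,\qquad\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2,\qquad\ca_1\cu_1=t,\qquad\ca_1\cu_2=1=\ca_2\cu_1,\\
\ca_1\tau_1=0,\qquad\ca_1\tau_2=\ca_2\tau_1,\qquad\ca_1x_2=-\ca_1x_1,\qquad x_1\tau_1-\tau_1x_2=1-\cu_1\ca_1.
\end{gather*}
Reflection in a horizontal line, the \emph{flip}, is an anti-involution of $A$ \cite[\S2]{BWW1}. Let $f'$ denote $f$ with a vertical strand added on its left. The map $f\mapsto f'$ is multiplicative, and the interchange law gives
\begin{equation}\label{eq:inter}
f''\cu_1=\cu_1f,\qquad\ca_1f''=f\ca_1.
\end{equation}

\subsection{The triangular basis}
A \emph{cap diagram} consists of caps and of propagating strands which do not cross one another. No strand crosses itself, no two strands cross twice, and dots occur only at the left foot of each cap. By the dotless relations, the element of $A$ it represents depends only on the matching and the numbers of dots. Let $\Y(m,l)\subset e^mAe^l$ be the set of cap diagrams.

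The leftmost bottom point of a cap diagram either propagates or is the left foot of a cap, and that cap may be drawn above all the others. Therefore
\begin{equation}\label{eq:Y}
\Y(m,l+1)=\{y':y\in\Y(m-1,l)\}\ \sqcup\ \{c_{i,a}\,y':y\in\Y(m+1,l),\ 0\le i\le m,\ a\ge0\},
\end{equation}
where $c_{i,a}=\ca_1\tau_2\cdots\tau_{i+1}x_1^a$ is the cap with $a$ dots joining the points $1$ and $i+2$.

Put $J^m=\sum_{l<m}Ae^lA$, and define
\[\Delta(m)=(A/J^m)e^m,\qquad H_m=e^m(A/J^m)e^m.\]

\begin{fact}[{\cite[Theorem 5.1]{BWW1}, \cite[\S5]{BWW2}}]\label{fact:basis}
The ring $\Gamma=e^0Ae^0$ is a polynomial ring on generators of degrees $2,6,10,\dots$; we place its elements to the right of diagrams. The algebra $H_m$ is the nilHecke algebra over $\Gamma$ on the generators $x_1,\dots,x_m,\tau_1,\dots,\tau_{m-1}$. The space $e^k(J^{m+1}/J^m)e^l$ has a basis consisting of the products $uhy$, where $u$ is the flip of an element of $\Y(m,k)$, $h$ runs over a basis of $H_m$, and $y\in\Y(m,l)$.
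\end{fact}

In particular $\Delta(m)$ is a free right $H_m$-module, and each $e^kAe^l$ is tame.

\subsection{The Cartan algebras and the simple modules}\label{sec:nh}
We recall standard facts on nilHecke algebras (see e.g.\ \cite[\S3]{L}). In $H_m$ one has $x_{i+1}\tau_i=\tau_ix_i-1$. The elements $x^\alpha\tau_w$, with $w$ in the symmetric group, form a $\Gamma$-basis. Since $(J^m)'\subset J^{m+1}$, we have a map $H_m\to H_{m+1}$, $h\mapsto h'$, and along it $H_{m+1}$ is free over $H_m$ with
\begin{equation}\label{eq:free}
\text{left basis }x_1^a\tau_1\cdots\tau_i\quad\text{and}\quad\text{right basis }\tau_i\cdots\tau_1x_1^a\qquad(0\le i\le m,\ a\ge0).
\end{equation}

The polynomial representation $\C[x]=\C[x_1,\dots,x_m]$ is the quotient of $H_m$ by the left ideal generated by the $\tau_i$ and by the positive-degree part $\Gamma_+$ of $\Gamma$. It is free over $\C[p_1,\dots,p_m]$. The algebra $H_m$ is a matrix algebra over its center $\Gamma[p_1,\dots,p_m]$. Let $\zz$ be the positive-degree part of the center. Up to shift, the only simple $H_m$-module is
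\[L_m(m)=q^{\binom m2}\,\C[x]/\zz\C[x],\]
and every module killed by $\zz$ is a sum of its shifts.

The proper standard module is $\oD_m=\Delta(m)\otimes_{H_m}L_m(m)$. Its head $L_m$ is simple and $L_m^\dagger\cong L_m$, where $M^\dagger=\bigoplus_l(e^lM)^*$ with $A$ acting through the flip. For $t=0$ one has $L_0=e^0L_0=\C$. See \cite[\S5]{BWW2}.

\section{Reconstruction from Stratification}\label{sec:ss}

Consider the right exact functor
\[T^m(M)=e^mM/e^mJ^mM\]
from $A$-modules to $H_m$-modules, and let $T_i^m$ be its left derived functors. By parity, $T^0(M)=e^0M$ and $T^1(M)=e^1M$, so these two functors are exact. By Fact \ref{fact:basis}, $T^m(Ae^l)$ is the free $H_m$-module on $\Y(m,l)$.

A map $\Delta(m)\to M^\dagger$ is the same as a functional on $e^mM$ which kills $e^mJ^mM$. The functor $\dagger$ turns projective resolutions into injective ones, so as $H_m$-modules
\begin{equation}\label{eq:ext}
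\Ext_A^i(\Delta(m),M^\dagger)\cong T_i^m(M)^*.
\end{equation}
Thus $T^m_i(M)\cong\Ext^i_A(\Delta(m),M^\dagger)^*$ whenever $T^m_i(M)$ is tame.

\begin{proposition}\label{prop:ss}
Let $M$ be a bounded-above complex of $A$-modules whose weights have parity $\vartheta\in\{0,1\}$. There is a spectral sequence of $A$-modules, functorial on the derived category,
\[E_1^{r,s}=\Delta(\vartheta-2r)\otimes_{H_{\vartheta-2r}}T^{\vartheta-2r}_{-r-s}(M)\ \Longrightarrow\ H^{r+s}(M)\qquad(r\le0).\]
\end{proposition}

\begin{proof}
For a projective module $P$, the multiplication map
\[\Delta(m)\otimes_{H_m}T^m(P)\lto J^{m+1}P/J^mP\]
is an isomorphism. Indeed, it suffices to take $P=Ae^l$, where this is Fact \ref{fact:basis}.

Now let $P$ be a projective resolution of $M$ with weights of parity $\vartheta$, and filter it by $F^rP=J^{\vartheta-2r+1}P$. The filtration is finite in each weight, since $F^1P=0$ and $e^lJ^{l+1}P=e^lP$. For $m=\vartheta-2r$ we have $e^{m-1}P=0$, so $F^rP/F^{r+1}P=J^{m+1}P/J^mP$. As $\Delta(m)\otimes_{H_m}-$ is exact, the spectral sequence of this filtered complex has the stated first page. Every $A$-linear chain map or homotopy preserves the filtration, which gives functoriality.
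\end{proof}

\section{Standard Ext Groups, Part 1: Bending a Strand}\label{sec:les}

For an $A$-module $M$, let $BM$ be the module with $e^m(BM)=e^{m+1}M$ on which $f\in A$ acts as $f'$. The functor $B$ is exact. It preserves projectives, because bending the leftmost strand is an isomorphism of $A$-modules
\begin{equation}\label{eq:bend}
Ae^{l+1}\xrightarrow{\ \sim\ }B(Ae^l),\qquad f\longmapsto f'\cu_1.
\end{equation}
Its inverse is $g\mapsto\ca_1g'$, by \eqref{eq:inter} and $\ca_1\cu_2=1=\ca_2\cu_1$. For example,
\[c_{2,a}=\begin{tikzpicture}[scale=.4,baseline=9pt]
\draw (0,0)--(0,.4) .. controls (0,1.7) and (3,1.7) .. (3,.4)--(3,0);
\draw (1,0)--(1,2);\draw (2,0)--(2,2);\draw (4,0)--(4,2);
\fill (0,.35) circle (5pt) node[left]{$\scriptstyle a$};
\end{tikzpicture}
\quad\longmapsto\quad(-1)^a\begin{tikzpicture}[scale=.4,baseline=9pt]
\draw (2,0)--(0,2);\draw (0,0)--(1,2);\draw (1,0)--(2,2);\draw (3,0)--(3,2);
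\fill (.3,1.7) circle (5pt) node[left]{$\scriptstyle a$};
\end{tikzpicture}\ =(-x_1)^a\tau_1\tau_2.\]

\begin{lemma}[{cf.\ \cite[Theorem C]{BWW2}}]\label{lem:ses}
For $m\ge1$ and $P$ projective, there is a natural exact sequence of $H_m$-modules
\[0\lto H_m\otimes_{H_{m-1}}T^{m-1}(P)\xrightarrow{\ \alpha\ }T^m(BP)\xrightarrow{\ \beta\ }T^{m+1}(P)\lto0.\]
\end{lemma}

\begin{proof}
We have $T^m(BP)=e^{m+1}P/(e^mJ^m)'P$, and $\beta$ is the quotient map given by $(J^m)'\subset J^{m+1}$. Put $\alpha(h\otimes v)=h'\cu_1v$. This is well defined by \eqref{eq:inter} and $(J^{m-1})'\subset J^m$. Also $\beta\alpha=0$, since $v$ has weight $m-1$.

It suffices to check exactness for $P=Ae^l$. By \eqref{eq:bend}, $T^m(BP)$ is free over $H_m$ on the image of $\Y(m,l+1)$. The two kinds of diagrams in \eqref{eq:Y} are sent to
\begin{align*}
y'&\longmapsto\cu_1y=\alpha(1\otimes y),&&y\in\Y(m-1,l),\\
c_{i,a}y'=\ca_1\big((-x_1)^a\tau_1\cdots\tau_i\,y\big)'&\longmapsto(-x_1)^a\tau_1\cdots\tau_i\,y,&&y\in\Y(m+1,l).
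\end{align*}
So $\alpha$ carries an $H_m$-basis of its source to the first family. By \eqref{eq:free}, $\beta$ carries the second family to an $H_m$-basis of its target.
\end{proof}

Apply the lemma to a projective resolution $P$ of $M$. Then $BP$ is a projective resolution of $BM$, and $H_m\otimes_{H_{m-1}}-$ is exact by \eqref{eq:free}. We obtain:

\begin{corollary}\label{cor:les}
For every $A$-module $M$ and $m\ge1$ there is a long exact sequence of $H_m$-modules
\[\cdots\lto T_i^m(BM)\lto T_i^{m+1}(M)\lto H_m\otimes_{H_{m-1}}T^{m-1}_{i-1}(M)\lto T^m_{i-1}(BM)\lto\cdots.\]
\end{corollary}

\section{Standard Ext Groups, Part 2: Kostantness and BGG (Main Results)}\label{sec:main}

\subsection{Kostantness}
In this subsection $t=0$. Since $L_0$ lives in weight $0$, we have $BL_0=0$, and Corollary \ref{cor:les} becomes
\begin{equation}\label{eq:rec}
T_i^{m+1}(L_0)\cong H_m\otimes_{H_{m-1}}T_{i-1}^{m-1}(L_0)\qquad(m\ge1).
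\end{equation}
For $m\le1$, the only nonzero group $T^m_i(L_0)$ is $T^0_0(L_0)=\C$. Induction and \eqref{eq:free} now give:

\begin{proposition}\label{prop:kostant}
$T^m_i(L_0)=0$ unless $m=2i$, and
\[\dim_qT^{2n}_n(L_0)=\prod_{k=1}^n\frac{1+q^2+\cdots+q^{4k-4}}{1-q^{-2}}.\]
\end{proposition}

By \eqref{eq:ext}, this is the vanishing in Theorem \ref{thm:A}(1), and $K_n=T^{2n}_n(L_0)$. The lowest degree of $K_n$ is $-2n(n-1)$, and that graded piece is spanned by one vector $v_n$. Crossings have negative degree, so they kill $v_n$. We next find the other relations on $v_n$ and show that it generates.

\begin{lemma}\label{lem:center}
$\Gamma_+$ and the odd power sums annihilate $K_n$.
\end{lemma}

\begin{proof}
These elements commute with all of $A$ (cf.\ \cite[\S3.4]{BWW2}). For $\Gamma_+$ this is the interchange law. For $a$ odd, $p_a$ commutes with dots, and with caps and cups because $\ca_1(x_1^a+x_2^a)=0$. For crossings, iterate the last defining relation:
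\begin{equation}\label{eq:slide}
x_1^a\tau_1-\tau_1x_2^a=\sum_{i+j=a-1}x_1^i(1-\cu_1\ca_1)x_2^j.
\end{equation}
As $i+j$ is even, the right side is fixed by the flip. Hence so is the left side, which says that $x_1^a+x_2^a$ commutes with $\tau_1$.

Each of these elements therefore acts on a projective resolution of $L_0$ by a chain map. It kills $L_0$, so the chain map is null-homotopic and induces zero on $T^{2n}_n(L_0)$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The vector $v_n$ generates $K_n$ over $H_{2n}$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Let $n\ge1$ and $m=2n-1$, and use \eqref{eq:rec} to identify $K_n$ with $H_m\otimes_{H_{m-1}}K_{n-1}$ as an $H_m$-module. Put
\[w_i=\tau_i\cdots\tau_1\otimes v_{n-1}\quad(0\le i\le m-1),\qquad w_{-1}=0.\]
By induction on $n$, the vector $w_0=1\otimes v_{n-1}$ generates this $H_m$-module. By \eqref{eq:free}, $w_{m-1}$ spans its lowest degree. So it suffices to prove
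\[(p_1-x_{i+1})\,w_i=w_{i-1}\qquad(0\le i\le m-1),\]
where $p_1=x_1+\dots+x_m$ is central in $H_m$. For $i=0$ the left side is $1\otimes(x_1+\dots+x_{m-1})v_{n-1}$, which is zero by Lemma \ref{lem:center}. For $i\ge1$, induction on $i$ gives
\[(p_1-x_{i+1})\tau_iw_{i-1}=\tau_i(p_1-x_i)w_{i-1}+w_{i-1}=\tau_iw_{i-2}+w_{i-1}.\]
Finally $\tau_iw_{i-2}=0$. This is trivial for $i=1$, and for $i\ge2$ it equals $\tau_{i-2}\cdots\tau_1\otimes\tau_{i-1}v_{n-1}=0$.
\end{proof}

\subsection{BGG}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) The generator $v_n$ is killed by the crossings, by $\Gamma_+$ and by the odd power sums. So $f\mapsto fv_n$ is a degree-preserving surjection of $H_{2n}$-modules
\[q^{2n(n-1)}\,\C[x_1,\dots,x_{2n}]/(p_1,p_3,\dots,p_{2n-1})\lto K_n.\]
Since $\C[x]$ is free over $S=\C[p_1,\dots,p_{2n}]$, the source has graded dimension
\[\prod_{k=1}^n\frac{q^{4k-4}(1-q^{-(4k-2)})}{(1-q^{-2})^2}.\]
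This agrees factor by factor with Proposition \ref{prop:kostant}, so the map is an isomorphism.

(2) Take $M=L_0$ in Proposition \ref{prop:ss}. By Proposition \ref{prop:kostant}, the first page lies in the row $s=0$, and $E_1^{-n,0}=C^{-n}$. Hence $E_2=E_\infty$, and this row is a complex whose only cohomology is $L_0$ in degree $0$.

(3) Let $R=S/(p_1,p_3,\dots,p_{2n-1})=\C[p_2,p_4,\dots,p_{2n}]$, and let $\mm=(p_2,p_4,\dots,p_{2n})\subset R$. By (1), $K_n\cong q^{2n(n-1)}\C[x]\otimes_SR$, with $H_{2n}$ acting on the first factor. The functor $\C[x]\otimes_S-$ is exact and $2n(n-1)=\binom{2n}2-n$. So the powers of $\mm$ give a filtration of $K_n$, finite in each degree, with quotients
\[L_{2n}(2n)\otimes_\C q^{-n}\,\mm^k/\mm^{k+1}.\]
Now apply the exact functor $\Delta(2n)\otimes_{H_{2n}}-$. The character follows from $\deg p_{2j}=4j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
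If all weight spaces of $M$ are tame, then $T^m_i(M)$ is tame and vanishes for $2i>m$. This follows from Corollary \ref{cor:les} by induction on $m$, for all such $M$ at once. It applies to $L_n\cong L_n^\dagger$, so Proposition \ref{prop:ss} and \eqref{eq:ext} give the spectral sequence.

A tame $H_m$-module $V$ has the filtration $\zz^kV$, which is finite in each degree and whose quotients are sums of shifts of $L_m(m)$. Hence $\Delta(m)\otimes_{H_m}V$ is filtered by sums of shifts of $\oD_m$. The first page is finite-dimensional in each weight and degree, so its Euler characteristic expands $\chi(L_n)$ in the $\chi(\oD_m)$. Such an expansion is unique, because $\oD_m$ has lowest weight $m$. It is therefore \eqref{eq:bww}.
\end{proof}

\section{Koszulness}\label{sec:koszul}

Nothing above depends on this section. Let $G$ be an associative algebra with basis the cap diagrams, in which the $e^m$ are orthogonal idempotents and $\Y(m,l)\subset e^mGe^l$. It is graded by the number of caps, which is $(l-m)/2$ on $e^mGe^l$. So $G$ is Koszul if each simple module $\C e^m$ has a \emph{linear} resolution, meaning one whose $i$-th term is a direct sum of copies of $Ge^{m-2i}$. We ignore the $q$-grading here.

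\begin{theorem}\label{thm:koszul}
Suppose that $y\mapsto y'$ is multiplicative on $G$, and that the products $c_{i,a}\,y'$ in \eqref{eq:Y} are the same in $G$ as in $A$. Then $G$ is Koszul.
\end{theorem}

\begin{proof}
Let $U=\bigoplus_{l\ge0}Ge^{l+1}$, a bimodule with $g\in G$ acting on the right as $g'$. Then $U\otimes_GGe^l=Ge^{l+1}$. By \eqref{eq:Y}, the right module $e^kU$ is the direct sum of $e^{k-1}G$ (zero if $k=0$) and one copy of $e^{k+1}G$ for each $c_{i,a}$. Hence $U\otimes_G-$ is exact. Moreover $U\otimes_G\C e^m$ is one-dimensional in weight $m+1$ and zero outside weights $m\pm1$. As $G$ never raises weights, for $m\ge1$ we get an exact sequence
\[0\lto\bigoplus\C e^{m-1}\lto U\otimes_G\C e^m\lto\C e^{m+1}\lto0.\]
The modules $\C e^0=Ge^0$ and $\C e^1=Ge^1$ are projective. Given linear resolutions $Q$ of $\C e^{m-1}$ and $P$ of $\C e^m$, lift the injection to a chain map $\bigoplus Q\to U\otimes_GP$. Its cone resolves $\C e^{m+1}$. The $i$-th term of the cone is $(U\otimes_GP_i)\oplus\bigoplus Q_{i-1}$, a sum of copies of $Ge^{m+1-2i}$.
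\end{proof}

In the algebra $\gr^{\rm F}\NB^-$ of \cite[\S5]{Z}, one multiplies by stacking and sliding the dots down to the left feet. The product is zero if a cap of the upper factor ends up nested inside a cap of the lower factor. Both hypotheses hold, the second because a cap at the leftmost point is nested in no other. So this algebra is Koszul. The theorem would apply equally to the span $\NB^-$ of the cap diagrams in $A$, if that were a subalgebra as asserted in \cite[\S4.1]{Z}.

\begin{remark}\label{rem:closure}
Closure fails with three dots. Let $c=\ca_1\tau_2=\ca_2\tau_1\in\Y(1,3)$, and take
\[y_1=cx_1^3\in\Y(1,3),\qquad y_2=\ca_1\tau_2\tau_3=\ca_3\tau_2\tau_1\in\Y(3,5).\]
Let $u=c\,\ca_3\tau_2$, the diagram with caps $\{1,5\}$ and $\{2,4\}$. By \eqref{eq:slide} and $\ca_3\tau_2\cu_1=\tau_1$,
\[y_1y_2=ux_1^3\tau_1=u\tau_1x_2^3+\sum_{i+j=2}ux_1^ix_2^j-\sum_{i+j=2}(cx_1^i\tau_1)\,\ca_1x_2^j.\]
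The first term and the first sum consist of cap diagrams. For the last sum, the relations give
\[c\tau_1=0,\qquad cx_1\tau_1=c,\qquad cx_1^2\tau_1=x_1c+cx_1-\ca_2+t\,\ca_1.\]
Thus $y_1y_2\equiv-x_1\,c\,\ca_1$ modulo $\NB^-$. The diagram $x_1\,c\,\ca_1$ has a dot on its propagating strand, and by Fact \ref{fact:basis} it does not lie in $\NB^-$.
\end{remark}

\end{document}
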